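# Suppression of the Haldane gap by a weak Hund coupling in the Kondo-Hubbard chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the half-filled Kondo-Hubbard chain with hopping $t$, repulsion $U>0$ and exchange $J_H$ of either sign. We prove that for all couplings the spin gap satisfies $\Delta_S\le C\varepsilon\exp(-c\sqrt{J_0\varepsilon}/|J_H|)$. Here $\varepsilon$ is the energy per site that the Hubbard chain gains in a staggered field $|J_H|$, $J_0=t^2/(U+|J_H|+t)$, and $c,C$ are absolute constants. We deduce rigorously that $\Delta_S/J_H^2\to0$ as $J_H\to0$ for every $U>0$, which rules out the quadratic law obtained by bosonization. With the correlation exponent known from the exact solution of the Hubbard chain, the bound decays as $\exp(-\mathrm{const}\,|J_H|^{-1/3})$, faster than any power.

## I. Introduction

The gap predicted by Haldane [1] has recently been proved for the spin-1 Heisenberg ring [2]. In compounds like Y$_2$BaNiO$_5$, however, the spin 1 consists of an itinerant and a localized hole, bound by a finite Hund coupling $J_H$. Feiguin, Arrachea and Aligia [3] described this situation by the Kondo-Hubbard model and diagonalized rings of up to eight sites. They found that $\Delta_S$ approaches its strong-coupling value $0.41J$, with $J=t^2/(U+J_H/2)$, only slowly. For the limit $J_H\to0$ they quoted the bosonization result $\Delta_S\sim J_H^2$ [4].

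How strongly a small $J_H$ suppresses the gap has remained disputed. For $U=0$, a semiclassical treatment gives an exponentially small gap [5]. Finite $U$ has been studied numerically [6]. For large $U$ the model reduces to a Heisenberg chain with pendant spins, for which a power $2/3$ [7], a quadratic law [8] and an exponential law [9] have been proposed. All these conclusions rest on approximate field theories or on extrapolations.

In this work we give a rigorous bound for the fermionic model at arbitrary $U>0$. Let $\varepsilon(h)$ be the energy per site gained by the Hubbard chain in a staggered field $h$, and put

$$K=|J_H|,\qquad J_0=\frac{t^2}{U+K+t},\qquad \lambda=\frac{J_0\,\varepsilon(K)}{K^2}.\tag{1}$$

We prove that in the thermodynamic limit

$$\Delta_S\le C\,\varepsilon(K)\,e^{-c\sqrt\lambda},\tag{2}$$

and that

$$\lim_{J_H\to0}\Delta_S/J_H^2=0\quad\text{for every }U>0.\tag{3}$$

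Throughout, $c$ and $C$ denote positive absolute constants, which may change from line to line. Inserting in Eq. (2) the known asymptotic spin correlations of the Hubbard chain [10] gives, for $K\le t$,

$$\Delta_S\le C\,\frac{K^2}{J_0}\exp\!\big[-c_U(t/K)^{1/3}\big],\tag{4}$$

where $c_U>0$ depends on $U/t$. Only Eq. (4) uses the Bethe ansatz and conformal invariance.

The usual infrared bound [11] requires an exchange term between neighboring sites, which the model does not have. Our main step is an exact infrared bound for a spin operator whose two fermions act at different imaginary times. Section II establishes this bound and the other inequalities that we need. Section III derives the results, and Section IV discusses them.

## II. The model and the reflection procedures

### A. Definitions

On a periodic ring of $L\equiv2\pmod4$ sites, we take

$$H=H_0-J_H\sum_j{\bf s}_j\cdot{\bf S}_j,\qquad H_0=-t\sum_{j\sigma}(a^\dagger_{j\sigma}a_{j+1\sigma}+{\rm H.c.})+\frac U2\sum_j(n_j-1)^2.\tag{5}$$

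Here ${\bf s}_j$ is the spin of the itinerant fermions, ${\bf S}_j$ is a localized spin $1/2$, and $J_H\ne0$. With $L$ itinerant particles this is the model of Ref. [3]. Its ground state $\psi$ is unique and is a singlet [12]. We call its energy $E$ and write $\hat H=H-E$. The gap $\Delta_S(L)$ is the excitation energy of the lowest triplet, and $\Delta_S=\limsup_L\Delta_S(L)$.

Let $E[A]$ be the lowest eigenvalue of $A$ on the whole Fock space, and $N=\sum_j(-1)^js^z_j$. We define

$$\varepsilon_L(h)=\big(E[H_0]-E[H_0-hN]\big)/L.$$

This function is even and convex, and $\varepsilon(h)$ is its limit as $L\to\infty$.

### B. Reflection in spin space

Represent ${\bf S}_j$ by singly occupied fermions $b_{j\sigma}$, and let $\zeta={\rm sgn}\,J_H$. Following Lieb [13], substitute $a_{j\downarrow}\to(-1)^ja^\dagger_{j\downarrow}$ and $b_{j\downarrow}\to\zeta(-1)^jb^\dagger_{j\downarrow}$. The Fock space becomes a product of two identical spinless spaces. Multiply the states with $p$ particles in the first factor by $(-1)^{p(p-1)/2}$. Then

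$$\hat s_j^+\equiv(-1)^js_j^+=a_j^\dagger\otimes a_j^\dagger,\qquad \hat S_j^+\equiv\zeta(-1)^jS_j^+=b_j^\dagger\otimes b_j^\dagger.$$

Any product of one up and one down operator becomes a tensor product, up to a constant sign. This also holds for their time-ordered product at different times, provided that the evolution conserves $p$.

For a real linear combination $f$ of spinless annihilation operators, put $P_f^+=f^\dagger\otimes f^\dagger$ and $P_f^-=f\otimes f$. Consider Hamiltonians

$$H'=h_1\otimes1+1\otimes h_1-\sum_rv_rP^+_{f_r}P^-_{g_r},\qquad v_r\ge0,\tag{6}$$

with $h_1$ real, quadratic and number conserving. $H_0$ has this form, since its interaction is $-U\sum_jn_j^a\otimes n_j^a$ plus one-body terms.

$H$ is a limit of such Hamiltonians. On each site put $Y_\pm=\Lambda^{-1}(a\pm\Lambda b)^\dagger(a\pm\zeta\Lambda b)$. Then

$$\tfrac12\sum_\pm Y_\pm\otimes Y_\pm=\Lambda^{-2}n^a\otimes n^a+\Lambda^2n^b\otimes n^b+\zeta(n^a\otimes n^b+n^b\otimes n^a)+(\zeta a^\dagger b+b^\dagger a)^{\otimes2}.$$

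Multiply by $-K/2$ and add one-body terms that replace each $n$ by $n-\frac12$. Up to a constant, the second term becomes $\frac14K\Lambda^2(n^b\otimes1-1\otimes n^b)^2$. As $\Lambda\to\infty$ it projects onto single occupancy of $b$, where the last two terms reduce to $-J_H{\bf s}\cdot{\bf S}$. All insertions used below preserve this subspace, so the following two properties pass to $H$.

*(i) Schwarz inequality.* For time-ordered strings $A,A'$ of real spinless operators, let $(A,A')$ be the expectation value with $A$ inserted in the first factor and $A'$ in the second. Expanding in the $v_r$ gives a positively weighted sum of products of two real traces, which differ only by $A\leftrightarrow A'$. Hence

$$(A,A)\ge0,\qquad (A,A')^2\le(A,A)(A',A').\tag{7}$$

In particular, all correlations of the operators $P^\pm$ are nonnegative. The same argument applies in a field $-h\sum_j\hat s^x_j$ with $h>0$, where $\hat s^x=(\hat s^++\h at s^-)/2$.

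*(ii) Absence of zeros.* For any operators $P_i$ of the type $P^\pm_f$ and any times,

$$\Big\langle\mathcal T\prod_i\big[1+z_iP_i(\tau_i)\big]\Big\rangle\ne0\quad\text{if all }{\rm Re}\,z_i>0.\tag{8}$$

For the Hubbard model, Lee-Yang properties of this kind were proved in Refs. [14,15]. We give the argument for the class (6).

If all $v_r=0$, let $\mathcal G$ be the real matrix of contractions between the inserted creation and annihilation operators. Let $Z_\pm$ be the diagonal matrices of their variables. By Wick's theorem, the coefficients in (8) are the squared minors of $\mathcal G$. The polynomial is therefore

$$\det(1+Z_+\mathcal GZ_-\mathcal G^T)=\Big(\prod_iz_i\Big)\det\begin{pmatrix}Z_+^{-1}&\mathcal G\\-\mathcal G^T&Z_-^{-1}\end{pmatrix}.$$

The last matrix has a positive definite Hermitian part, so it is invertible.

A Trotter factor $1+vP_f^+P_g^-$ is produced by inserting two more variables and replacing $A+Bz+B'z'+Dzz'$ by $A+vD$. This contraction preserves (8) [16]. Indeed, after a small positive shift of $z$ and $z'$, we have $A\ne0$. If $D\ne0$, both roots on the diagonal $z=z'$ have negative real part, so their product $A/D$ is not $-v$. Hurwitz's theorem removes the shift and permits the Trotter, $\Lambda\to\infty$ and zero-temperature limits. This proves (8).

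We use two consequences, in the spirit of Newman's inequalities [16]. First, the partition function of $H_0-h\sum_j\hat s_j^x$ is even in $h$, of exponential type, and has only imaginary zeros. It is thus proportional to $\prod_i(1+h^2/y_i^2)$ with real $y_i$. By rotational invariance,

$$\varepsilon_L(\alpha h)\le\alpha^2\varepsilon_L(h)\qquad(\alpha\ge1).\tag{9}$$

Second, let $P_1,P_3$ be raising and $P_2,P_4$ lowering operators of norm one, at arbitrary times. For time-ordered ground-state averages and $g>0$,

$$\langle P_1P_2\rangle,\ \langle P_3P_2\rangle\le g\quad\Longrightarrow\quad\langle P_1P_2P_3P_4\rangle\le4g.\tag{10}$$

To see this, set $z_1=z_3=z_4=z$ and $z_2=z/g$ in (8). The result is $1+Qz^2+g^{-1}\langle P_1P_2P_3P_4\rangle z^4$ with $0\le Q\le4$. Its zeros are imaginary, so its discriminant in $z^2$ is nonnegative.

Finally, $\psi$ is the unique ground state on the whole Fock space. A state with another particle number is a rectangular matrix $M$ in this representation. By Lieb's inequality [13], the mean energy of $(MM^\dagger)^{1/2}$ and $(M^\dagger M)^{1/2}$ does not exceed that of $M$. These two states are half filled and have different total $S^z$, so they cannot both have energy $E$. Grand-canonical averages therefore tend to averages in $\psi$ as $\beta\to\infty$.

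### C. Reflection in real space

Write $a_{j\uparrow}=i^j(\gamma_{j1}+i\gamma_{j2})/2$ and $a_{j\downarrow}=i^j(\gamma_{j3}+i\gamma_{j4})/2$, with Majorana operators $\gamma$. The hopping becomes

$$H_t=-\frac{it}2\sum_{j\alpha}\gamma_{j\alpha}\gamma_{j+1,\alpha},$$

where $\gamma_{L+1}=-\gamma_1$ because $i^L=-1$. The following construction is a transfer-matrix form of fermionic reflection positivity [17].

Divide $[0,\beta]$ into slices $n$ of length $\delta$. With the on-site Hamiltonian $H_s$ and Grassmann sources $\eta_{n\alpha}$, define the even function

$$F(\eta)={\rm tr}\prod_n\Big[e^{-\delta H_s}\exp\Big(\sqrt{\delta t/2}\,\sum_\alpha\eta_{n\alpha}\gamma_\alpha\Big)\Big].$$

At site $j$ put $\eta_j=\bar\theta_j+i\theta_{j-1}$, with $\theta_0=-\theta_L$, and integrate with the weight $e^{-\sum\bar\theta\theta}$. In each slice the sources produce $1-\delta H_t+O(\delta^2)$. The coherent-state trace formula then gives the partition function as

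$$Z=\lim_{\delta\to0}{\rm Tr}\,X^L.$$

Here $X$ has the kernel $F(\bar\theta+i\theta)$. It acts on the finite-dimensional Fock space of auxiliary fermions $c_{n\alpha}$.

The antilinear automorphism that fixes every $\gamma_\alpha$ and reverses ${\bf S}$ also reverses ${\bf s}$. It preserves $H_s$, so $F$ has real coefficients. Taking the adjoint of a kernel sends $\eta\to-i\eta$ and reverses products. On a monomial of degree $2p$, each of these operations gives $(-1)^p$. Thus $X=X^\dagger$.

With a field $h$ on the itinerant spin, the same argument gives $X_h^\dagger=X_{-h}$. Hölder's inequality $|{\rm Tr}\prod_jX_{h_j}|\le\prod_j\|X_{h_j}\|_L$ then yields the chessboard estimate

$$E\Big[H-\sum_jh_js_j^z\Big]\ge\frac1L\sum_jE[H-h_jN].\tag{11}$$

It also holds for $H_0$.

We now define the operator for which an infrared bound holds. Write $A(u)=e^{uH}Ae^{-uH}$. The $n$-fold commutator of $H$ with $a_j$ is supported within distance $n$ of $j$, and its norm is at most $n!\,[C(U+K+t)]^n$. Put

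$$w=\frac{c_0}{U+K+t}.$$

We fix the absolute constant $c_0\le1/12$ so that, for $|u|\le2w$, the $n$th Taylor term of $a_j(u)$ has norm at most $2^{-n}$. Then

$${\bf O}_j=\frac1{4w}\int_{-w}^wdu\ \mathcal T\,a_j^\dagger(u/2)\,\boldsymbol\sigma\,a_j(-u/2)\tag{12}$$

is a Hermitian vector operator with components of norm at most $C$. We write $O_j$ for its $z$ component and $O_q=L^{-1/2}\sum_je^{iqj}O_j$. We claim that, for $q\ne\pi$,

$$\langle O_q\psi,\hat H^{-1}O_q\psi\rangle\le\frac{C}{J_0\cos^2(q/2)}.\tag{13}$$

To prove this, let $f=1/(2w)$ on $[-w,w]$ and $f=0$ elsewhere in $[-\beta/2,\beta/2]$, continued antiperiodically. The time integral of $O_j$ is

$$\mathcal O_j=\frac i4\iint d\tau\,d\tau'f(\tau-\tau')\,\mathcal T\big[\gamma_{j1}(\tau)\gamma_{j2}(\tau')-\gamma_{j3}(\tau)\gamma_{j4}(\tau')\big].$$

The operator $c_{n\alpha}$ acts on kernels as $\partial/\partial\bar\theta_{n\alpha}$. Hence inserting $\mathcal O_j^p$ amounts, as $\delta\to0$, to replacing the $j$th factor $X$ by $B^pX$, where

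$$B=\frac{i\delta}{2t}\sum_{nn'}f(n\delta-n'\delta)\,(c_{n1}c_{n'2}-c_{n3}c_{n'4}).$$

The kernel of $BX$ has imaginary coefficients, so $BX=-XB^\dagger$.

A singular-value decomposition gives $B=\sum_r\mu_rc_rc_r'$, with independent modes. Therefore

$$[B,B^\dagger]=\sum_r|\mu_r|^2(1-n_r-n_r')\le\sum_r|\mu_r|^2\ \xrightarrow{\ \delta\to0\ }\ \frac{\beta}{4wt^2}.\tag{14}$$

Insert the unitary operator $\exp[g_j(B-B^\dagger)]$, with real $g_j$, between the factors $j$ and $j+1$ of ${\rm Tr}\,X^L$, for every $j$. By Hölder's inequality this cannot increase the modulus of the trace. The term of second order in $g$ thus has a nonpositive real part. To evaluate it, use

$$(B-B^\dagger)^2=B^2+B^{\dagger2}-2B^\dagger B-[B,B^\dagger].$$

In the normally ordered terms, $B$ inserts $\mathcal O$ on one end of the bond and $-B^\dagger$ inserts it on the other. The commutator term is bounded by (14), since $X^L\ge0$. We obtain

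$${\rm Re}\,\Big\langle\mathcal T\Big[\sum_j(g_{j-1}+g_j)\mathcal O_j\Big]^2\Big\rangle_\beta\le\frac\beta{4wt^2}\sum_jg_j^2.\tag{15}$$

In (15) all four fermions are time ordered individually. This agrees with ordering $O_j(\tau)$ and $O_l(0)$ as wholes, unless $|\tau|<w$. In that range the difference consists of terms containing an anticommutator, whose norm is at most $C2^{-|j-l|/2}$ by the choice of $w$. Thus $\beta^{-1}\langle\mathcal T\mathcal O_j\mathcal O_l\rangle_\beta$ differs from the static susceptibility by at most $Cw\,2^{-|j-l|/2}$.

Now let $\beta\to\infty$. Take $g_j=\cos[q(j+\frac12)]/[2\cos(q/2)]$, and then the corresponding sine. The left side of (13) is at most $C/[wt^2\cos^2(q/2)]+Cw$. Since $wt^2=c_0J_0$ and $w\le c_0/J_0$, Eq. (13) follows.

## III. Results

In subsections A and B the length $L$ is finite, $\varepsilon$ stands for $\varepsilon_L(K)$, and $\lambda=J_0\varepsilon/K^2$.

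### A. Spin expectation values

Let $m=\zeta\langle{\bf s}_j\cdot{\bf S}_j\rangle$ and $E_0=E[H_0]$. A trial state with Néel-ordered localized spins, together with (9), gives $E\le E_0-L\varepsilon/4$. Also $E\ge E_0-LKm$.

For bounds in the other direction, write

$$H_0-J'\sum_j{\bf s}_j\cdot{\bf S}_j-hN=\frac14\sum_{\alpha=x,y,z}\Big(H_0-4J'\sum_js_j^\alpha S_j^\alpha\Big)+\frac14(H_0-4hN).$$

In each of the first three terms the $S_j^\alpha$ are conserved and act as static fields $\pm2J'$. By (11), the operator is bounded below by

$$E_0-L\big[\tfrac34\varepsilon_L(2J')+\tfrac14\varepsilon_L(4h)\big].\tag{16}$$

Take $J'=2J_H$ and $h=0$, average in $\psi$, and use (9). With the preceding inequalities this gives

$$\varepsilon/4\le Km\le12\varepsilon.\tag{17}$$

Only the Hund term fails to commute with $S^z_j$. Since $\psi$ can be chosen real, the double-commutator sum rule gives, for every $q$,

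$$\langle S_q^z\psi,\hat HS_q^z\psi\rangle=Km/3\le4\varepsilon.\tag{18}$$

Next take $J'=J_H$ and $h=K$ in (16), and apply (11) with a field on a single site. The result is $\pm Ks_0^z\le\hat H+7\varepsilon$. Thus $(\hat H+7\varepsilon)^{-1/2}s_0^z(\hat H+7\varepsilon)^{-1/2}$ has norm at most $1/K$. Acting on $\psi$, we find

$$\langle s_0^z\psi,(\hat H+7\varepsilon)^{-1}s_0^z\psi\rangle\le7\varepsilon/K^2.\tag{19}$$

### B. Spin-spin correlations

Let $S_b(q)=\|S_q^z\psi\|^2$ be the structure factor of the localized spins. By (7) and isotropy, $(-1)^j\langle S_0^zS_j^z\rangle\ge0$. Hence $S_b(q)\le S_b(\pi)$ and $S_b(\pi)\ge1/4$. We shall prove

$$S_b(\pi)\ge c\,\min\{L,\ e^{c\sqrt\lambda}\}.\tag{20}$$

We may assume that $L$ and $\lambda$ exceed a large absolute constant, since otherwise $S_b(\pi)\ge1/4$ suffices.

We first show that $O_j$ is correlated with the localized spins as strongly as $s_j^z$ is, up to a constant factor. The nonnegative function

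$$g(j,\tau)=\langle\psi,\hat S_0^-e^{-\tau\hat H}\hat s_j^+\psi\rangle,\qquad\tau\ge0,$$

tends to zero as $\tau\to\infty$. It has a maximum $g_*$ at some $(l,\tau_0)$, and

$$g_*\ge g(0,0)=2m/3\ge\varepsilon/(6K).$$

Also $|\partial_\tau g|\le\|[H,S_0^-]\|\le K$.

In the notation of (7), separate the two fermions in time:

$$\Gamma(\tau,\tau')=\big(b_0a_l^\dagger(-\tau),\ b_0a_l^\dagger(-\tau')\big),\qquad\Gamma(\tau,\tau)=g(l,\tau).$$

Up to a sign, differentiation in $\tau$ inserts

$$[H,a_l^\dagger\otimes1]=-t(a_{l+1}^\dagger+a_{l-1}^\dagger)\otimes1+Ua_l^\dagger\otimes(\tfrac12-n^a_l)+R,\qquad\|R\|\le K.$$

By (7), the hopping terms contribute at most $2tg_*$ and the term $U/2$ at most $Ug_*/2$.

In the term with $n_l^a$, the second string consists of $b_0$, $n_l^a(-\tau)$ and $a_l^\dagger(-\tau')$. Because $n^a\otimes n^a=\hat s^+\hat s^-$, its squared norm is a four-point function of the form (10), with $P_2=\hat S_0^-$. It is therefore at most $4g_*$, and this term contributes at most $2Ug_*$. Altogether,

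$$|\partial_\tau\Gamma|\le3(U+t)g_*+K.$$

It follows that $\Gamma\ge\frac34g_*-2Kw$ on $[\tau_0,\tau_0+w]^2$. Put $\tau_1=\tau_0+w/2$ and average $\Gamma(\tau_1-u/2,\tau_1+u/2)$ as in (12). Using isotropy and $w\le\varepsilon/(12\lambda K^2)$, we obtain

$$|\langle S_0^z\psi,e^{-\tau_1\hat H}O_l\psi\rangle|\ge\tfrac38g_*-Kw\ge\frac{\varepsilon}{24K}.\tag{21}$$

We also need (19) for $O_0$. In the correlation of $O_0^-$ and $O_0^+$ at time separation $\tau\ge w$, each spinless factor contains one $a_0$ and one $a_0^\dagger$, separated by at least $\tau-w$. Equation (7) and isotropy give

$$\langle O_0\psi,e^{-\tau\hat H}O_0\psi\rangle\le\langle s_0^z\psi,e^{-(\tau-w)\hat H}s_0^z\psi\rangle.$$

Integrating with the weight $e^{-7\varepsilon\tau}$, we find

$$\langle O_0\psi,(\hat H+7\varepsilon)^{-1}O_0\psi\rangle\le Cw+7\varepsilon/K^2\le C\varepsilon/K^2.\tag{22}$$

By translation invariance, the left side of (21) is at most

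$$\frac1L\sum_q|\langle S_q^z\psi,e^{-\tau_1\hat H}O_q\psi\rangle|.$$

We split this sum at $|q-\pi|=q_0$, where $2\pi/L\le q_0\le1$.

For $|q-\pi|>q_0$, put $\hat H^{1/2}$ on the first vector and $\hat H^{-1/2}$ on the second. By (13) and (18), these terms contribute at most

$$C\sqrt{\varepsilon/J_0}\,\ln(2/q_0)=C\,\frac\varepsilon K\,\frac{\ln(2/q_0)}{\sqrt\lambda}.$$

There are at most $q_0L$ remaining terms. For them use $(\hat H+7\varepsilon)^{\pm1/2}$ instead, followed by the Schwarz inequality in $q$. By (18) and (22), they contribute at most

$$\big[q_0\big(4\varepsilon+7\varepsilon S_b(\pi)\big)\big]^{1/2}\big[C\varepsilon/K^2\big]^{1/2}\le C\,\frac\varepsilon K\sqrt{q_0S_b(\pi)}.$$

Therefore

$$\frac1{24}\le C\,\frac{\ln(2/q_0)}{\sqrt\lambda}+C\sqrt{q_0S_b(\pi)}.\tag{23}$$

Choose $q_0=\max\{2\pi/L,e^{-c\sqrt\lambda}\}$, with $c$ so small that the first term is below $1/48$. This proves (20).

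### C. Spin gap

The state $S_\pi^z\psi$ is a half-filled triplet. Equations (18) and (20) give, on every ring,

$$\Delta_S(L)\le\frac{4\varepsilon_L(K)}{S_b(\pi)}\le C\varepsilon_L(K)\max\Big\{\frac1L,\ \exp\Big[-\frac cK\sqrt{J_0\varepsilon_L(K)}\Big]\Big\}.\tag{24}$$

The limit $L\to\infty$ is Eq. (2). Since $\varepsilon(K)=\lambda K^2/J_0$, reducing $c$ gives

$$\Delta_S\le C\,\frac{J_H^2}{J_0}\,e^{-c\sqrt\lambda}.\tag{25}$$

For $U\ge t$ and $J_H>0$ we have $J/2\le J_0\le J$. The ratio of the gap to its strong-coupling value, studied in Ref. [3], is then at most $C(J_H/J)^2e^{-c\sqrt\lambda}$, with constants independent of $U$.

### D. Weak-coupling limit

It remains to estimate $\varepsilon(h)$, a property of the Hubbard chain alone. For $h\ge0$, let $H_h=H_0-h\sum_j\hat s_j^x$, and let $G(j,\tau)=\langle\mathcal T\hat s_j^x(\tau)\hat s_0^x\rangle\ge0$ in its ground state.

Increase the field by $h'>0$ on $\ell$ consecutive sites during an imaginary time $T$. By (7), every term in the expansion of the resulting amplitude in $h'$ is nonnegative. Equation (11) bounds the amplitude from above. Hence

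$$1+\frac{h'^2}2\sum_{j,l=1}^\ell\int_0^T\!\!\int_0^TG(j-l,\tau-\tau')\,d\tau\,d\tau'\le e^{\ell T[\varepsilon_L(h+h')-\varepsilon_L(h)]}.\tag{26}$$

Suppose that for $h=0$ and $L\to\infty$,

$$G(j,\tau)\ge A\,(j^2+v^2\tau^2)^{-\eta/2}\tag{27}$$

at large separations, with $A,v>0$ and $\eta<2$. For $T=\ell/v$, the sum in (26) is at least a constant times $\ell^{4-\eta}$. Taking $\ell\sim(t/h')^{2/(4-\eta)}$ gives $\varepsilon(h')\ge{\rm const}\,h'^{\,4/(4-\eta)}$. Thus $\sqrt\lambda\ge{\rm const}\,(t/K)^{(2-\eta)/(4-\eta)}$.

The Bethe ansatz combined with conformal invariance gives (27) with $\eta=1$ for every $U>0$, and the logarithmic correction only enhances $G$ [10]. Equation (25) then becomes Eq. (4). Any $\eta<2$ would already exclude all power laws.

To obtain Eq. (3) without this input, we now prove that $\varepsilon(h)/h^2\to\infty$ as $h\to0$. We use a result of Rayudu, Misawa, Zhao and Takahashi (Ref. [14], Theorem 3, applied to the bipartite Hubbard model): *for $h>0$, $H_h$ has a unique ground state and a gap of at least $c_*h$, with $c_*>0$ independent of $L$ and $h$.*

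If $\varepsilon(h)/h^2$ does not diverge, then (9) gives $\varepsilon(h)\le\chi h^2$ for some finite $\chi$. We shall construct a dressed version of the Affleck-Lieb twist [18] with energy below $c_*h$.

*Summable correlations.* Let $\omega_h$ be an infinite-ring limit of the ground states of $H_h$, and let $\omega$ be a limit point of $\omega_h$ as $h\to0$. Dynamical correlations converge along these limits by the Lieb-Robinson bound [19]. Convexity gives $\omega_h(\hat s_j^x)\le4\chi h$. In (26) take successively $L\to\infty$, $h\to0$, $h'\to0$ and $\ell,T\to\infty$. We obtain $\sum_j\int G\,d\tau\le2\chi$ in the state $\omega$.

Put $\nu_j=n_{j\uparrow}-\frac12$. Conjugation by $\exp(i\sum_j\vartheta_j\nu_j)$ changes a hopping term by $\phi I_j+\frac12\phi^2k_j+O(\phi^3)$, where $\phi=\vartheta_{j+1}-\vartheta_j$. This defines the current $I_j$ and the bond operator $k_j$.

Spin rotations about $x$ and all pseudospin rotations commute with $H_h$. Since $\nu_j=s_j^z+\frac12(n_j-1)$, they can turn $I_j$ into a sum of products of one up and one down operator. By (7), the current correlation is bounded by a finite sum of geometric means of values of $G$ at neighboring arguments. It is therefore absolutely integrable in $\omega$, and its Fourier transform $\Pi(q,\Omega)$ in space and imaginary time is continuous.

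For finitely supported $\vartheta$ we have $\sum_j(\vartheta_{j+1}-\vartheta_j)I_j=i[H_0,\sum_j\vartheta_j\nu_j]$. The static susceptibility of this operator is the double commutator $\omega(k_0)\sum_j(\vartheta_{j+1}-\vartheta_j)^2$. Taking $\vartheta$ slowly varying and using continuity, we find

$$\lim_{\Omega\to0}\Pi(0,\Omega)=\Pi(0,0)=\omega(k_0).\tag{28}$$

*Dressing the twist.* Define

$$W_j=\frac12\int ds\ {\rm sgn}(s)\,e^{-\Omega|s|}\,e^{isH_0}I_je^{-isH_0}.$$

This operator is real and Hermitian, conserves both particle numbers, and is exponentially localized [19]. Truncate it to a fixed range by a partial trace, symmetrically about its bond. In a block of odd length $\ell$, let $D$ be the sum of the truncated operators that fit strictly inside the block.

A twist $\phi$ per bond, accompanied by $e^{i\phi D}$, changes the expectation value of $H_0$ at second order by $\phi^2Q$ per block, where

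$$Q=\tfrac\ell2\,\omega(k_0)+i\sum_j\omega([I_j,D])+\tfrac12\,\omega([D,[H_0,D]]).$$

At excitation energy $E'$, the amplitude created by $W_j$ is $iE'/(E'^2+\Omega^2)$ times that created by $I_j$. The last two terms of $Q$ thus weight the current spectrum by

$$-\frac{2E'}{E'^2+\Omega^2}+\frac{E'^3}{(E'^2+\Omega^2)^2}\le-\frac{E'}{E'^2+\Omega^2}.$$

The commutator sums converge absolutely. Sending $\ell$ and then the truncation range to infinity, we get $\lim Q/\ell\le\frac12[\omega(k_0)-\Pi(0,\Omega)]$. By (28), for any $\rho>0$ we can fix $\ell$ and $D$ with $Q<\rho\ell$.

*The trial state.* Take an odd number $n\ge3$ of adjacent blocks centered at the origin, with dressing operators $D_p$. Put $r=n\ell$, $\phi=2\pi/r$, and

$$V=\exp\Big[i\sum_{|j|<r/2}(\pi+\phi j)\nu_j\Big]\prod_pe^{i\phi D_p}.$$

The map $a_{j\uparrow}\to(-1)^ja^\dagger_{-j\uparrow}$, $a_{j\downarrow}\to-(-1)^ja^\dagger_{-j\downarrow}$ is a symmetry of $H_h$. It sends $\nu_j\to-\nu_{-j}$ and $D_p\to D_{-p}$. Since $r$ is odd, it sends $V\to-V$. Thus $V$ takes the ground state to an orthogonal state.

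The terms of first order in the change of $H_0$ are imaginary Hermitian operators, and vanish in the real ground state. The end bonds and the higher orders contribute $O(r^{-2})$.

The state $\omega_h$ is invariant under a translation combined with a $\pi$ rotation about $z$. After the twist, the staggered moments of successive blocks therefore differ by a rotation through $2\pi/n$, and they sum to zero. The cost in field energy is at most $4\chi h^2r$. For small $h$ along our sequence, the gap theorem now requires

$$c_*h\le4\pi^2\rho/r+4\chi h^2r+O(r^{-2}).$$

Choose $r\sim c_*/(8\chi h)$ and let $h\to0$. This gives $c_*^2\le64\pi^2\chi\rho$, which is false for small $\rho$.

Hence $\varepsilon(h)/h^2\to\infty$. Then $\lambda\to\infty$ as $J_H\to0$, and (25) proves Eq. (3).

## IV. Summary and discussion

We have bounded the spin gap of the Kondo-Hubbard chain for every $U>0$ and both signs of $J_H$, keeping all charge fluctuations. The bound extends the suppression found on eight sites in Ref. [3] to the thermodynamic limit at weak coupling. It excludes the law $\Delta_S\sim J_H^2$ and every smaller exponent. With the accepted correlation exponent of the Hubbard chain, it excludes every power.

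Equations (20) and (24) also show why extrapolations are difficult at weak coupling. On rings shorter than $e^{c\sqrt\lambda}$, the structure factor $S_b(\pi)$ is proportional to $L$ and the gap is at most $C\varepsilon_L(K)/L$, as in an ordered antiferromagnet.

The results have three limitations. We give no lower bound on $\Delta_S$. The constants are not optimized, so we obtain no new numerical value for Y$_2$BaNiO$_5$. Finally, Eq. (4), unlike Eqs. (2) and (3), depends on Eq. (27), which we take from the literature and do not prove. We do not claim that its exponent $1/3$ is optimal.
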